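\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\am}{\mathrm{am}}
\newcommand{\la}{\mathtt{a}}
\newcommand{\lb}{\mathtt{b}}
\newcommand{\lc}{\mathtt{c}}
\newcommand{\qin}{q_{\mathrm{in}}}
\newcommand{\qout}{q_{\mathrm{out}}}
\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1.}}

\title{Context-Free Languages Without a Least Ambiguous Grammar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ambiguity function of a context-free grammar maps $n$ to the largest number of derivation trees of a word of length at most $n$. The inherent ambiguity function of a language is, roughly, the ambiguity function of its least ambiguous grammar. We show that it need not exist. We construct a linear language which has a grammar of ambiguity $O(n^\varepsilon)$ for every $\varepsilon>0$, although each of its context-free grammars has ambiguity $n^{\Omega(1)}$. In fact we prove a speed-up theorem: for every computable function $r$ there is a linear language such that each of its grammars can be replaced by one which is less ambiguous by $r$. No single language has this property for all $r$. Finally, we determine, up to polynomial rescaling, which descending sequences of functions describe the ambiguities attainable for a context-free language.
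\end{abstract}

\section{Introduction}

Ambiguity is a basic measure of nondeterminism in context-free grammars. One language has many grammars, so it is natural to ask how much ambiguity is forced by the language itself. Parikh~\cite{Parikh} showed that some languages have no unambiguous grammar. Later work found languages which require any prescribed finite number of derivation trees~\cite{Maurer}, and languages which require an unbounded number~\cite{Shamir,Crestin}. The main techniques for such lower bounds are pumping~\cite{Ogden} and generating functions~\cite{Flajolet,Koechlin}.

Unbounded ambiguity is measured by its growth. The \emph{ambiguity function} $\am_G$ of a grammar $G$ maps $n$ to the largest number of derivation trees of a word of length at most $n$. Following Wich~\cite{WichUniversal,WichThesis}, a function $f:\N\to\N$ is an \emph{inherent ambiguity function} of a language $L$ if
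\begin{itemize}
\item $f=\am_G$ for some grammar $G$ for $L$, and
\item for every grammar $H$ for $L$ there is $C\in\N$ such that $f(n)\le \am_H(Cn)$ for all $n\ge1$.
\end{itemize}
Much is known about these functions. Naji~\cite{Naji} gave languages with exponential inherent ambiguity, and with polynomial inherent ambiguity of every degree. Wich proved that the ambiguity of a cycle-free grammar is either polynomially bounded or exponential~\cite{WichExp}. He also showed that inherent ambiguity can be logarithmic~\cite{WichSublinear}, and even that it can be unbounded while staying below any given computable, nondecreasing and unbounded function~\cite{WichSublog}. Moreover, the ambiguity function of every cycle-free grammar is an inherent ambiguity function of some language~\cite{WichUniversal}.

All these results produce a language for a given function. The definition leaves a more basic question: \emph{does every context-free language have an inherent ambiguity function?} The answer is positive for languages with a grammar of bounded ambiguity, and for languages all of whose grammars are exponentially ambiguous. To our knowledge, the range in between has been open since the notion was introduced.

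\myparagraph{Our contribution}
We answer the question negatively, already for linear languages.

\begin{theorem}\label{thm:main}
There is a linear language $L$ such that
\begin{itemize}
\item for every $\varepsilon>0$ some linear grammar $G$ for $L$ satisfies $\am_G(n)=O(n^\varepsilon)$;
\item for every context-free grammar $G$ for $L$ there is $\delta>0$ such that $\am_G(n)\ge n^\delta$ for all large $n$.
\end{itemize}
In particular, $L$ has no inherent ambiguity function.
\end{theorem}

One might hope to restore existence by allowing more slack than the constant $C$. Our second result shows that no computable amount of slack suffices. It is an analogue of Blum's speed-up theorem~\cite{Blum}.

\begin{theorem}\label{thm:speedup}
For every computable function $r:\N\to\N$ there is a linear language $L$ with the following property. Every context-free grammar $G$ for $L$ has unbounded ambiguity, and there is a linear grammar $G'$ for $L$ such that
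\[
r\bigl(\am_{G'}(r(n))\bigr)\le \am_G(n)\qquad\text{for all large } n.
\]
\end{theorem}

Both theorems follow from one construction. It realises every \emph{effective sequence} $f_1\ge f_2\ge\ldots$ of functions. Informally, this means that the condition $s\le f_k(n)$ can be verified in nondeterministic polynomial time for each fixed $k$; the definition is in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:realise}
For every effective sequence $(f_k)$ there is a linear language $L$ such that
\begin{enumerate}[(a)]
\item for every $k$ some linear grammar $G$ for $L$ satisfies $\am_G(n)\le f_k(n)+4$ for all $n\ge1$;
\item for every context-free grammar $G$ for $L$ there are $k$ and $C$ such that $\am_G(n^C)\ge f_k(n)$ for all $n\ge 2$.
\end{enumerate}
The grammar in (a) is computable from $k$ and a machine witnessing that the sequence is effective.
\end{theorem}

Effectiveness is also necessary, up to polynomial rescaling (Theorem~\ref{thm:char}), and the quantifiers in Theorem~\ref{thm:speedup} cannot be exchanged (Proposition~\ref{prop:limit}). We also obtain that the existence of an inherent ambiguity function is undecidable (Corollary~\ref{cor:undec}).

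Our construction uses three known ideas. The first is Wich's way of making ambiguity grow slowly~\cite{WichSublinear,WichSublog}: a grammar checks one family of conditions before a guessed position and another family after it, so that many guesses succeed only on a long correct computation. The second is Ogden's pumping of different words to a common one~\cite{Ogden}. The third is the use of a descending sequence of bounds to obtain speed-up, as in abstract complexity theory~\cite{Blum,MeyerFischer}. The new ingredient is a language in which a single comparison of two blocks is the only obstacle to making the guess unique. Every grammar can overcome this obstacle only for blocks up to some length, and the encoded computation makes longer blocks rarer.

\myparagraph{Organisation of the paper}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:tools} develops two tools, Lemmas~\ref{lem:trees} and~\ref{lem:emitter}, which are combined in Section~\ref{sec:realise} to prove Theorem~\ref{thm:realise}. Section~\ref{sec:speedup} derives Theorems~\ref{thm:main} and~\ref{thm:speedup}, and Section~\ref{sec:limits} contains the converse results. We close with open questions in Section~\ref{sec:future}.

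\section{Preliminaries}\label{sec:prelim}

\myparagraph{Basic notions}
We write $\N_+$ for the positive integers, $[m]$ for $\{1,\ldots,m\}$, and $w^R$ for the reversal of a word $w$. For a function $g$, we write $g^k$ for its $k$-fold composition.

\myparagraph{Grammars and ambiguity}
A \emph{grammar} is an arbitrary context-free grammar; empty rules and unit rules are allowed. It is \emph{linear} if every right-hand side contains at most one nonterminal. We write $d_G(w)\in\N\cup\{\infty\}$ for the number of derivation trees of $w$ in $G$, and put
\[
\am_G(n)=\max\{d_G(w)\mid |w|\le n\}.
\]
The grammars that we construct have finite values $\am_G(n)$. Our lower bounds hold for all grammars.

\myparagraph{Contexts and pumps}
Let $N$ be a node of a derivation tree and $N'$ an inner node strictly below it. The \emph{context} $(N,N')$ is the part of the tree between these two nodes. Its \emph{yield} is the pair $(\beta,\beta')$ of factors of the yield of $N$ which lie to the left and to the right of the yield of $N'$. If $N$ and $N'$ have the same label, the context is a \emph{pump}. Inserting $\ell$ copies of a pump directly above $N'$ gives another derivation tree. Its yield has $\beta^\ell$ and $\beta'^\ell$ inserted at the two ends of the yield of $N'$.

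We use the following form of Ogden's lemma. We recall the proof, since we need the pump to occur in a given tree.

\begin{lemma}[Ogden~\cite{Ogden}]\label{lem:ogden}
For every grammar $G$ there is $p\ge2$ with the following property. Let $\tau$ be a derivation tree of $G$, and let $F$ be an occurrence of a factor of length $p$ in its yield. Then $\tau$ has a pump with yield $(\beta,\beta')$ such that one of $\beta,\beta'$ is nonempty and lies inside $F$.
\end{lemma}
\begin{proof}
Let $G$ have $\nu$ nonterminals and right-hand sides of length at most $\ell$, where $\ell\ge2$. Put $p=\ell^{2\nu+3}$. Walk down from the root, always entering a child whose yield has the most letters of $F$. At least $2\nu+3$ nodes of this path have a letter of $F$ below some other child. For at least $\nu+2$ of them this child is on the same side of the path, say on the left. Discard the topmost of these nodes. Two of the remaining ones, $N$ above $N'$, have the same label. Let $(\beta,\beta')$ be the yield of the pump $(N,N')$. There is a letter of $F$ to the left of $\beta$, one in $\beta$, and one in the yield of $N'$. Hence $\beta$ is nonempty and lies inside $F$.
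\end{proof}

\myparagraph{Two-tape automata}
A \emph{two-tape automaton} has a nondeterministic finite control and two one-way heads, which read two words followed by end markers. Each transition moves at least one head. A run is accepting if it ends in a final state with both heads on the markers.

Such an automaton translates into a linear grammar $G$ which generates only words of the form $\alpha\#\alpha'^R$, and for which $d_G(\alpha\#\alpha'^R)$ is the number of accepting runs on $(\alpha,\alpha')$. A nonterminal stores the state and the two scanned symbols. A rule produces the newly scanned letters, on the left for the first tape and on the right for the second. An accepting situation produces $\#$.

A relation $R$ on words is \emph{synchronous} if a deterministic finite automaton can decide whether $(u,v)\in R$ by reading $u$ and $v$ in parallel, with the shorter word padded at its end. Synchronous relations are closed under union. The one-step relation on configurations of a one-tape Turing machine is synchronous.

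\myparagraph{Effective sequences}
A \emph{descending sequence} is a sequence $(f_k)_{k\ge1}$ of nondecreasing functions $\N_+\to\N_+$ such that $n\ge f_1(n)\ge f_2(n)\ge\ldots$ for all $n$. It is \emph{effective} if there is a single nondeterministic Turing machine such that
\begin{itemize}
\item it accepts a triple $(k,s,n)$ of positive integers, given in unary, if and only if $s\le f_k(n)$;
\item for each fixed $k$, every accepted triple has an accepting computation of length polynomial in $n$.
\end{itemize}
The polynomial may depend on $k$. An example is $f_k(n)=\lfloor n^{1/k}\rfloor$.

\section{Tools for bounding ambiguity}\label{sec:tools}

In this section we prepare one tool for forcing many derivation trees and one for making such words long. Throughout, $\Gamma$ is a finite alphabet which does not contain the letters $\la,\lb,\lc,\$,\#$.

\subsection{Many trees for one word}

A \emph{cell} is a tuple $\gamma=(x,u,y,z,v)$ with $x,y,z\in\N$, $u\in\Gamma^+$ and $v\in(\Gamma\cup\{\la\})^*$. Its \emph{left code} and \emph{right code} are
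\[
\lambda(\gamma)=\la^x\,u\,\lb^y\,\$ \qquad\text{and}\qquad \rho(\gamma)=\lc^z\,v\,\$.
\]
A \emph{cell word} is a word of the form
\[
\lambda(\gamma_1)\cdots\lambda(\gamma_m)\;\#\;\bigl(\rho(\gamma_1)\cdots\rho(\gamma_m)\bigr)^R,\qquad m\ge1.
\]
A cell word determines its cells, and we always write $\gamma_j=(x_j,u_j,y_j,z_j,v_j)$. The displayed factors $\la^{x_j}$, $\lb^{y_j}$ and $\lc^{z_j}$ are the \emph{$\la$-block}, the \emph{$\lb$-block} and the \emph{$\lc$-block} of cell $j$. A cell is \emph{balanced} if $x=z$ or $y=z$.

\begin{lemma}\label{lem:trees}
Let $G$ be a grammar which generates only cell words all of whose cells are balanced. Let $p$ be its constant from Lemma~\ref{lem:ogden}, and let $k=p+p!$. Let $w$ be a cell word, and let $J$ be a set of indices such that $x_j=y_j=z_j=k$ for all $j\in J$. For $i\in J$, let $w_i$ be obtained from $w$ by setting
\[
(x_j,y_j,z_j)=
\begin{cases}
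(p,k,p) & \text{for } j\in J,\ j<i,\\
(k,p,p) & \text{for } j\in J,\ j\ge i.
\end{cases}
\]
If $G$ generates $w_i$ for every $i\in J$, then $d_G(w)\ge |J|$.
\end{lemma}

The plan is to pump a tree of $w_i$ into a tree of $w$, one cell at a time. The resulting tree records which block was pumped together with each $\lc$-block, and this determines $i$. For $e\in\{\la,\lb\}$, we say that a derivation tree is \emph{$e$-tied at $j$} if it has a context with yield $(e^\ell,\lc^\ell)$ such that $\ell>k/2$, the factor $e^\ell$ lies in the $e$-block of cell $j$, and the factor $\lc^\ell$ lies in the $\lc$-block of cell $j$. Both nodes of such a context lie on the path from the root to the leaf $\#$.

\begin{claim}\label{clm:repair}
Let $\tau$ be a derivation tree of $G$. Suppose that cell $j$ of its yield has $z_j=p$ and $\{x_j,y_j\}=\{p,k\}$, and let $e\in\{\la,\lb\}$ be the letter whose block has length $p$. Then there is a derivation tree $\tau'$ such that
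\begin{enumerate}
\item its yield is obtained from that of $\tau$ by setting $x_j=y_j=z_j=k$;
\item $\tau'$ is $e$-tied at $j$;
\item if $j'\ne j$ and $\tau$ is $e'$-tied at $j'$, then $\tau'$ is also $e'$-tied at $j'$.
\end{enumerate}
\end{claim}
\begin{proof}
Apply Lemma~\ref{lem:ogden} to the $\lc$-block of cell $j$. We get a pump $(N,N')$. One component of its yield is $\lc^q$, with $1\le q\le p$, and lies in this block. Call the other component $\sigma$.

Inserting any number of copies of the pump gives a cell word. A cell word has exactly one $\#$, so $\sigma$ contains no $\#$. It has equally many letters $\$$ on both sides of $\#$, so $\sigma$ contains no $\$$ either. Therefore $\sigma$ is empty or lies within one code, and pumping does not change the numbering of the cells.

After inserting $\ell$ copies, the three block lengths of cell $j$ are
\[
x_j+\xi\ell,\qquad y_j+\eta\ell,\qquad p+\zeta\ell
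\]
for some constants $\xi,\eta\ge0$ and $\zeta\ge q$. The cell is balanced for every $\ell$. So one of the first two functions agrees with the third for infinitely many $\ell$, and hence for all $\ell$. Taking $\ell=0$ and using $k\neq p$, we see that this is the function which belongs to the $e$-block.

It follows that $\sigma$ lies in the left code of cell $j$ and contains exactly $\zeta$ letters $e$. Left codes contain no $\lc$, so $\zeta=q$. Moreover, $\sigma$ contains no letter other than $e$, because otherwise $\sigma\sigma$ would not be a factor of any word in $\la^*\Gamma^+\lb^*$. Thus the pump has yield $(e^q,\lc^q)$.

Let $\tau'$ be obtained by inserting $p!/q$ copies of the pump. Both blocks now have length $p+p!=k$, which gives the first item. In $\tau'$ the context $(N,N')$ has yield $(e^{q+p!},\lc^{q+p!})$, and $q+p!>k/2$. This gives the second item.

For the third item, let $(M,M')$ be a context which ties $\tau$ at $j'$. The yield of every node on the path from $M$ to $M'$, including both ends, begins in the left code of cell $j'$. The yield of $N'$ begins in the left code of cell $j$. So $N'$ is not on that path, and the insertion leaves the context $(M,M')$ intact.
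\end{proof}

\begin{claim}\label{clm:exclusive}
For $j\in J$, no derivation tree of $w$ is both $\la$-tied and $\lb$-tied at $j$.
\end{claim}
\begin{proof}
Suppose that $(N,N')$ is a context witnessing the first property and $(M,M')$ is one witnessing the second. All four nodes lie on the path to $\#$. The yield of $N'$ contains the nonempty factor $u_j$, while the yield of $M$ begins to the right of this factor. Hence $M$ is below $N'$. So the two contexts produce disjoint parts of the $\lc$-block of cell $j$. Each part has more than $k/2$ letters, and the block has only $k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trees}]
For $i\in J$, take a derivation tree of $w_i$ and apply Claim~\ref{clm:repair} successively to all $j\in J$. The result is a derivation tree $\tau_i$ of $w$. It is $\la$-tied at every $j\in J$ with $j<i$, and $\lb$-tied at every $j\in J$ with $j\ge i$. Let $i<i'$ be in $J$. Then $\tau_i$ is $\lb$-tied at $i$, and $\tau_{i'}$ is $\la$-tied at $i$. By Claim~\ref{clm:exclusive} these trees are different.
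\end{proof}

\subsection{Slow emitters}

An \emph{emitter} consists of an alphabet $\Gamma$ and a synchronous relation $R\subseteq\Gamma^+\times\la^*\Gamma^+$. A \emph{run} of the emitter consists of words $u_1,\ldots,u_m\in\Gamma^+$ and numbers $x_2,\ldots,x_m\in\N$ such that
\[
(u_j,\ \la^{x_{j+1}}u_{j+1})\in R\qquad\text{for all } j<m.
\]
We say that the $j$-th step \emph{emits} $x_{j+1}$. The \emph{size} of the run is $\sum_j|u_j|+\sum_jx_j$. A run may start in any word. This matters later, because a grammar will verify only a middle part of a computation.

\begin{lemma}\label{lem:emitter}
From an effective sequence $(f_k)$ one can construct an emitter with the following properties.
\begin{enumerate}[(i)]
\item For every $K\ge1$, a run of size at most $n$ has at most $f_K(n)+1$ steps which emit a number greater than $K$.
\item For every $k\ge1$ there is $C$ such that for every $n\ge2$ there is a run of size at most $n^C$ in which exactly $f_k(n)$ steps emit $k$ and all other steps emit $0$.
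\end{enumerate}
\end{lemma}
\begin{proof}
We first describe a nondeterministic Turing machine $T$ with one semi-infinite tape. Its configurations are written as usual, with the state placed before the scanned symbol. For $k,s\ge1$ put $\langle k,s\rangle=\qin1^k0^s$.

Started in $\langle k,s\rangle$, the machine guesses a number $n'\ge1$ and writes it in unary, which takes at least $n'$ steps. It then simulates the given machine on $(k,s,n')$, keeping copies of $k$ and $s$. If the simulated computation accepts, $T$ cleans its tape and stops in the configuration $1^k\qout1^k0^{s+1}$, possibly followed by blanks~$\square$. We call such a computation a \emph{round}. No other computation from $\langle k,s\rangle$ reaches $\qout$, and $T$ has no transitions from $\qout$.

Let $\Gamma$ consist of the states and tape symbols of $T$. Let $R$ be the union of the one-step relation of $T$, whose steps emit $0$, and the relation
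\[
\bigl\{\,(1^x\qout1^k0^s\square^\ell,\ \ \la^x\qin1^k0^s)\ \bigm|\ x,k,s\ge1,\ \ell\ge0\,\bigr\}.
\]
Both relations are synchronous, so $R$ is synchronous.

For (i), consider the first step of the run which emits a positive number; if there is none, we are done. Whatever happened before, this step leads to a word $\langle k,s\rangle$ with $k,s\ge1$. From then on the run consists of rounds, each followed by a step which emits exactly $k$, and possibly of one unfinished part at the end. The $t$-th of these rounds starts in $\langle k,s+t-1\rangle$.

Suppose that $t\ge1$ of the later steps emit a number greater than $K$. Then $k>K$ and at least $t$ rounds are completed. The $t$-th round verifies $s+t-1\le f_k(n')$ for some $n'$ which is at most the number of its steps. Hence $n'\le n$, and $t\le f_k(n')\le f_K(n)$. Adding the first emitting step gives (i).

For (ii), start in $\langle k,1\rangle$ and perform $f_k(n)$ rounds, each followed by its emitting step. In every round guess $n'=n$ and use an accepting computation of polynomial length. There are at most $n$ rounds. For fixed $k$, both the number of steps and the lengths of the configurations are therefore polynomial in $n$.
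\end{proof}

\section{Proof of Theorem~\ref{thm:realise}}\label{sec:realise}

Fix an effective sequence $(f_k)$, and let $(\Gamma,R)$ be the emitter from Lemma~\ref{lem:emitter}. For a cell word with $m$ cells and for $j\in[m]$, consider the following conditions:
\begin{align*}
A_j:&\quad x_j=z_j\ \text{ and }\ (u_j,v_j)\in R;\\
B_j:&\quad y_j=z_j\ \text{ and, if $j<m$, }\ v_j=\la^{x_{j+1}}u_{j+1}.
\end{align*}
An index $i\in[m]$ is a \emph{split} of the word if
\[
A_j\text{ holds for all } j<i,\qquad y_i=z_i,\qquad B_j\text{ holds for all } j>i.
\]
We define $L$ as the set of cell words which have a split.

Let us first give an overview. Between two splits both families of conditions hold, so the cells there encode a run of the emitter. A grammar would like to use only the last split, which it could recognise by the failure of $A_i$. For this it has to compare $z_i$ with both $x_i$ and $y_i$. It can do so if $z_i$ is at most a fixed constant $K$. In Claim~\ref{clm:grammar} we build a grammar on this idea, and in Claim~\ref{clm:upper} we show that few of its splits remain. In Claim~\ref{clm:lower} we show that every grammar fails on blocks which are long compared with its pumping constant. The three claims together prove the theorem.

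For $K\ge1$, call a split $i$ \emph{$K$-selected} if $i=m$, or $z_i>K$, or $A_i$ fails.

\begin{claim}\label{clm:grammar}
For every $K\ge1$ one can construct a linear grammar $G_K$ for $L$ such that, for every cell word $w$, the value $d_{G_K}(w)$ is the number of $K$-selected splits of $w$.
\end{claim}
\begin{proof}
If $i<m$ is a split and $A_i$ holds, then $i+1$ is a split as well, because $B_{i+1}$ gives $y_{i+1}=z_{i+1}$. Hence the last split of a word is always $K$-selected, and $L$ is the set of cell words with a $K$-selected split.

We describe a two-tape automaton which reads the left codes on its first tape and the right codes on its second tape. It checks along the way that both tapes are well formed and contain equally many codes. It works in three phases.
\begin{enumerate}
\item For $j=1,2,\ldots$ it verifies $A_j$. To do so, it compares $\la^{x_j}$ with $\lc^{z_j}$, runs the finite automaton for $R$ on $u_j$ and $v_j$, and skips $\lb^{y_j}$. At the beginning of some cell $i$, chosen nondeterministically, it passes to the next phase instead.
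\item It guesses whether $z_i\le K$, and verifies this guess when it reads the $\lc$-block.
\begin{itemize}
\item If $z_i\le K$, it reads $\lc^{z_i}$ and stores $z_i$ in its state. Then it reads $\la^{x_i}$, runs the automaton for $R$ on $u_i$ and $v_i$, and reads $\lb^{y_i}$. At this point it knows whether $A_i$ holds and whether $y_i=z_i$. It rejects unless $y_i=z_i$ and, in addition, $A_i$ fails or $i=m$.
\item If $z_i>K$, it skips $\la^{x_i}u_i$, verifies $y_i=z_i$ by comparing $\lb^{y_i}$ with $\lc^{z_i}$, and skips $v_i$.
\end{itemize}
\item If $i<m$, it skips $\la^{x_{i+1}}u_{i+1}$ and verifies $B_j$ for $j=i+1,\ldots,m$. To do so, it compares $\lb^{y_j}$ with $\lc^{z_j}$. Then it skips $v_j$ if the first tape has ended, and otherwise compares $v_j$ with $\la^{x_{j+1}}u_{j+1}$.
\end{enumerate}
The only choices are the index $i$ and the guess in the second phase, and a wrong guess leads to rejection. So the accepting runs are in bijection with the $K$-selected splits. We let $G_K$ be the linear grammar obtained from this automaton as in Section~\ref{sec:prelim}.
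\end{proof}

\begin{claim}\label{clm:upper}
For all $K,n\ge1$ we have $\am_{G_K}(n)\le f_K(n)+4$.
\end{claim}
\begin{proof}
Let $w$ be a cell word of length at most $n$, and let $i_1<\ldots<i_t$ be its $K$-selected splits. We may assume $t\ge4$. The condition $A_j$ holds for all $j<i_t$, and $B_j$ holds for all $j>i_1$. Therefore
\[
(u_j,\ \la^{x_{j+1}}u_{j+1})\in R\qquad\text{for all } i_1<j<i_t.
\]
So $u_{i_1+1},\ldots,u_{i_t}$ form a run of the emitter, whose steps emit $x_{i_1+2},\ldots,x_{i_t}$. Its size is at most $|w|\le n$.

Let $i$ be one of $i_3,\ldots,i_{t-1}$. Then $i_1+2\le i<i_t\le m$, so $A_i$ holds and $i\ne m$. As $i$ is $K$-selected, we get $x_i=z_i>K$. Thus at least $t-3$ steps of the run emit a number greater than $K$. By Lemma~\ref{lem:emitter}(i) we have $t-3\le f_K(n)+1$.
\end{proof}

\begin{claim}\label{clm:lower}
For every grammar $G$ for $L$ there are $k$ and $C$ such that $\am_G(n^C)\ge f_k(n)$ for all $n\ge2$.
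\end{claim}
\begin{proof}
All cells of a word with a split are balanced, so Lemma~\ref{lem:trees} applies to $G$. Let $p$ and $k=p+p!$ be as in that lemma, and let $C_0$ be the constant which Lemma~\ref{lem:emitter}(ii) gives for $k$.

Fix $n\ge2$. Take the run $u_1,\ldots,u_m$, with emitted numbers $x_2,\ldots,x_m$, given by Lemma~\ref{lem:emitter}(ii). Define a cell word $w$ by putting
\[
x_1=0,\qquad y_j=z_j=x_j\ \ (j\in[m]),\qquad v_j=\la^{x_{j+1}}u_{j+1}\ \ (j<m),\qquad v_m=\varepsilon.
\]
The word $w$ satisfies $A_j$ for all $j<m$, and $B_j$ for all $j$. Its length is at most five times the size of the run, so $|w|\le 5n^{C_0}\le n^{C_0+3}$. The set $J=\{j\mid x_j=k\}$ has $f_k(n)$ elements.

Let $i\in J$, and let $w_i$ be the word defined in Lemma~\ref{lem:trees}. We check that $i$ is a split of $w_i$.
\begin{itemize}
\item For $j<i$ we still have $x_j=z_j$, and the words $u_j$ and $v_j$ are unchanged. So $A_j$ holds.
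\item For $j\ge i$ we still have $y_j=z_j$, and the values $x_j$, $u_j$ and $v_j$ are unchanged. So $y_i=z_i$, and $B_j$ holds for all $j>i$.
\end{itemize}
Hence $w_i\in L$ for all $i\in J$. Lemma~\ref{lem:trees} gives $d_G(w)\ge f_k(n)$, and we can take $C=C_0+3$.
\end{proof}

Claims~\ref{clm:grammar} and~\ref{clm:upper} give part (a) of Theorem~\ref{thm:realise}, and Claim~\ref{clm:lower} gives part (b). All the constructions used for part (a) are effective. This completes the proof.

\section{Speed-up}\label{sec:speedup}

We now apply Theorem~\ref{thm:realise} to suitable sequences.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f_k(n)=\lfloor n^{1/k}\rfloor$. This sequence is effective, since $s\le f_k(n)$ is equivalent to $s^k\le n$. Let $L$ be the language given by Theorem~\ref{thm:realise}. By (a), for every $k$ it has a linear grammar $G_k$ with $\am_{G_k}(n)\le n^{1/k}+4$. By (b), for every grammar $G$ for $L$ there are $k$ and $C$ such that
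\[
\am_G(n)\ \ge\ f_k\bigl(\lfloor n^{1/C}\rfloor\bigr)\ \ge\ n^{1/(2Ck)}\qquad\text{for all large } n.
\]

Suppose that $f$ is an inherent ambiguity function of $L$. Since $f=\am_G$ for some $G$, there is $\delta>0$ with $f(n)\ge n^\delta$ for all large $n$. Take $k>1/\delta$. Then for some constant $C$ we have $f(n)\le\am_{G_k}(Cn)\le(Cn)^{1/k}+4$ for all $n\ge1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:speedup}]
Replacing $r(n)$ by $\max(n,r(0),\ldots,r(n))$ only strengthens the statement. So we assume that $r$ is nondecreasing and $r(n)\ge n$.

Take a deterministic Turing machine which on input $i$ writes the numbers $2^i$ and $r(i+4)$ in unary. Let $g(s)$ be the sum of its running times on the inputs $0,\ldots,s$. Then $g$ is strictly increasing, and $g(s)\ge\max(2^s,r(s+4))$. By simulating at most $n$ steps of the machine, one can decide in time polynomial in $n$ whether $g(s)\le n$, and compute $g(s)$ if so.

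Let $f_k(n)$ be the largest $s\ge1$ with $g^k(s)\le n$, or $1$ if there is no such $s$. This is an effective sequence of unbounded functions. Let $L$ be the language given by Theorem~\ref{thm:realise}. Let $G$ be a grammar for $L$, and let $k$ and $C$ be as in (b).

For large $n$, the number $n_0=\lfloor n^{1/C}\rfloor$ satisfies $n\le2^{n_0}\le g(n_0)$. So $g^{k+1}(s)\le n$ implies $g^k(s)\le n_0$. Therefore
\begin{equation}\label{eq:lower}
f_{k+1}(n)\le f_k(n_0)\le\am_G(n_0^C)\le\am_G(n).
\end{equation}
In particular, $G$ has unbounded ambiguity.

Let $G'$ be the grammar from (a) for the index $k+3$. For large $n$, the number $s=f_{k+3}(r(n))$ satisfies $g^{k+3}(s)\le r(n)\le g(n)$. Hence $g^{k+1}(g(s))\le n$, which gives $g(s)\le f_{k+1}(n)$. Together with~\eqref{eq:lower} we obtain
\[
r\bigl(\am_{G'}(r(n))\bigr)\le r(s+4)\le g(s)\le f_{k+1}(n)\le\am_G(n).\qedhere
\]
\end{proof}

The grammars in our upper bounds come from two-tape automata, and every two-tape automaton yields a grammar with the same number of derivation trees as it has runs. So both theorems also hold for rational relations, with accepting runs in place of derivation trees.

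\begin{corollary}\label{cor:undec}
It is undecidable whether the language of a given linear grammar has an inherent ambiguity function.
\end{corollary}
\begin{proof}
Given a deterministic Turing machine $M$, let $t\in\N_+\cup\{\infty\}$ be its running time on the empty input, and put $f_k(n)=\min(\lfloor n^{1/k}\rfloor,t)$. This sequence is effective, and a machine witnessing this is computable from $M$. By Theorem~\ref{thm:realise} we can compute a linear grammar for the corresponding language $L$.

If $M$ does not halt, then $L$ has no inherent ambiguity function, by the proof of Theorem~\ref{thm:main}. If $M$ halts, then $L$ has a grammar of bounded ambiguity. Choose a grammar $G$ for $L$ for which $D=\sup_n\am_G(n)$ is minimal. Every grammar $H$ for $L$ has $\am_H(C)\ge D$ for some $C\ge1$. Hence $\am_G(n)\le\am_H(Cn)$ for all $n\ge1$, and $\am_G$ is an inherent ambiguity function of $L$.
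\end{proof}

\section{Limits of speed-up}\label{sec:limits}

In this section we show that Theorems~\ref{thm:speedup} and~\ref{thm:realise} are close to the best possible. The grammars for a given language cannot in general be enumerated. The next lemma replaces them by an effective sequence.

\begin{lemma}\label{lem:sequence}
For every context-free language $L$ there is an effective sequence $(g_k)$ such that the map $(k,n)\mapsto g_k(n)$ is computable and the following hold.
\begin{enumerate}[(i)]
\item For every grammar $G$ for $L$ there is $k$ such that $g_k(n)\le\max(1,\am_G(n))$ for all $n$.
\item For every $k$ there are grammars $G_1,\ldots,G_\ell$ for $L$, with $\ell\ge0$, such that
\[
g_k(n)\ge\min\bigl(n,\am_{G_1}(n),\ldots,\am_{G_\ell}(n)\bigr)\qquad\text{for all large } n.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Enumerate all grammars $H_1,H_2,\ldots$ over the alphabet of $L$. Say that $(j,s,n)$ is \emph{good} if there is a word $w$ of length at most $n$ such that $d_{H_j}(w)\ge s$, or $w$ belongs to exactly one of $L$ and $L(H_j)$. Let $g_k(n)$ be the largest $s\in[n]$ such that $s=1$ or the triples $(j,s,n)$ are good for all $j\in[k]$. This is a descending sequence.

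For a fixed grammar $H$, the value $\min(s,d_H(w))$ is computable in time polynomial in $|w|+s$. Indeed, one iterates the usual equations for the numbers of trees of all factors of $w$, starting from zero and truncating all values at $s$. There are polynomially many unknowns, and each increases at most $s$ times. Thus $s\le g_k(n)$ can be verified by guessing $k$ words, and decided by trying all of them. So the sequence is effective and computable.

If $H_j$ generates $L$, then $(j,s,n)$ is good exactly when $s\le\am_{H_j}(n)$. If it does not, then for all large $n$ the triple is good for every $s$. The first fact gives (i). Both facts give (ii), where $G_1,\ldots,G_\ell$ are those of $H_1,\ldots,H_k$ which generate $L$.
\end{proof}

First we deduce that the language in Theorem~\ref{thm:speedup} must depend on $r$.

\begin{proposition}\label{prop:limit}
Let $L$ be a context-free language all of whose grammars have unbounded ambiguity. Then there is a computable, nondecreasing and unbounded function $h$ such that every grammar $G$ for $L$ satisfies $\am_G(n)\ge h(n)$ for all large $n$. Consequently, there is a computable function $r$ for which $L$ does not have the property from Theorem~\ref{thm:speedup}.
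\end{proposition}
\begin{proof}
Let $(g_k)$ be the sequence from Lemma~\ref{lem:sequence}. By (ii), every $g_k$ is unbounded. Put
\[
h(n)=\max\{k\in[n]\mid g_k(n)\ge k\}.
\]
This function is computable, nondecreasing and unbounded. For fixed $k$ and large $n$ we have $h(n)\ge k$, and so $g_k(n)\ge g_{h(n)}(n)\ge h(n)$. The first statement now follows from (i).

For the second one, fix a grammar $G$ for $L$ in Chomsky normal form. Its ambiguity function is finite and computable. Define
\[
r(t)=t+1+\max\bigl(\{0\}\cup\{\am_G(n)\mid n\ge1,\ h(n)\le t\}\bigr).
\]
Then $r$ is computable and nondecreasing, and $r(t)\ge t$. For every grammar $G'$ for $L$ with a finite-valued ambiguity function, and for all large $n$, we get
\[
r\bigl(\am_{G'}(r(n))\bigr)\ge r(h(n))>\am_G(n).\qedhere
\]
\end{proof}

Next we characterise the descending sequences which describe the ambiguity of a language. For nondecreasing functions $f$ and $g$, write $f\preceq g$ if there is $C\in\N_+$ such that $f(n)\le C\cdot g(n^C)$ for all large $n$. This is a preorder. Call two families of functions \emph{equivalent} if for every member $f$ of either family the other family has a member $g\preceq f$. The \emph{spectrum} of a language $L$ is the family of all functions $\am_G$, where $G$ ranges over the grammars for $L$.

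\begin{theorem}\label{thm:char}
For a descending sequence $(f_k)$ the following conditions are equivalent:
\begin{enumerate}
\item $(f_k)$ is equivalent to the spectrum of a context-free language;
\item $(f_k)$ is equivalent to the spectrum of a linear language;
\item $(f_k)$ is equivalent to an effective sequence.
\end{enumerate}
\end{theorem}
\begin{proof}
Condition 3 implies condition 2 by Theorem~\ref{thm:realise}, and condition 2 clearly implies condition~1.

Suppose that $(f_k)$ is equivalent to the spectrum of $L$. Since the functions $f_k$ are positive, $L$ is nonempty. Let $(g_j)$ be the sequence from Lemma~\ref{lem:sequence}. We show that it is equivalent to $(f_k)$.

Given $k$, choose a grammar $G$ for $L$ with $\am_G\preceq f_k$. By (i), some $j$ satisfies $g_j\preceq\am_G$, and hence $g_j\preceq f_k$.

Given $j$, take the grammars $G_1,\ldots,G_\ell$ from (ii). Since $(f_k)$ is descending, there is one $k$ such that $f_k\preceq\am_{G_i}$ for all $i\in[\ell]$. All these functions are nondecreasing, so one constant $C$ works for all $i$. Together with $f_k(n)\le n$, this gives $f_k(n)\le C\cdot g_j(n^C)$ for all large $n$. Hence $f_k\preceq g_j$.
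\end{proof}

\section{Future research}\label{sec:future}

\myparagraph{Spectra which are not chains}
Theorem~\ref{thm:char} covers the spectra which are equivalent to a descending sequence. We have not determined whether every language with a polynomially ambiguous grammar has such a spectrum. The question is whether any two grammars for a language can be improved simultaneously, that is, whether there is always a third grammar whose ambiguity function is below both in the preorder $\preceq$.

\myparagraph{Other models}
Our construction compares words on two tapes in order to simulate a Turing machine, and the lower bound relies on pumping in derivation trees. It would be interesting to know whether ambiguity admits speed-up for one-counter automata, Parikh automata or vector addition systems, where at least one of these ingredients has to be replaced.

\end{document}
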